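# The exact modulus of continuity for fractional semilinear equations with Hölder nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal interior regularity of bounded solutions of $(-\Delta)^su=f(u)$ with $f\in C^\beta$, for all $s,\beta\in(0,1)$ and in every dimension. If $2s+\beta<1$, solutions belong to the endpoint space $C^{2s/(1-\beta)}$, which answers a question of Csató and Mas. If $2s+\beta=1$, the optimal modulus is $r|\log r|^{1/(2s)}$. For an open dense set of $f\in C^\beta$, *every* nonconstant solution attains the optimal bound on *every* ball and at *every* small scale. For $s\le1/2$ we also find the optimal estimate when $f$ has an arbitrary concave modulus of continuity.

## 1. Introduction

Let $n\ge1$ and $0<s<1$, and let $\Omega\subset\mathbb R^n$ be open. We write $\sigma=2s$ and $L=(-\Delta)^s$. For continuous $f$, a *solution* of
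$$Lu=f(u)\quad\text{in }\Omega \tag{1}$$
is a function $u\in L^\infty(\mathbb R^n)$ satisfying (1) in distributions. Solutions are continuous in $\Omega$ (see §2). For $0<\beta<1$, $C^\beta(\mathbb R)$ is the Banach space of bounded $\beta$-Hölder functions.

### Known results

Let $f\in C^\beta(\mathbb R)$ and $\gamma=\min\{\sigma/(1-\beta),\,\sigma+\beta\}$.

* Cabré, Csató and Mas [2, Theorem 1.7 and Remark 8.2] proved, for $n=1$, that solutions are locally $C^{\gamma-\varepsilon}$ for every $\varepsilon>0$. For periodic solutions they allow all even kernels comparable to that of $L$. A bootstrap to exponents below $\sigma/(1-\beta)$ also appears in [1, §7].
* Csató and Mas [4, Theorem 1.2] constructed, for each $s$ and $\beta$, one $f$ and one periodic solution that is not $C^{\gamma+\varepsilon}$ near the origin. The solution is smooth off a discrete set, and $f$ is defined implicitly from it. They left open whether the regularity theorem holds with $\varepsilon=0$ when $\sigma+\beta\le1$.
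* Bonforte, Figalli and Vázquez [1] studied positive solutions with $f(u)\asymp u^\beta$ near the boundary of a domain. For the spectral fractional Laplacian, with $d$ the distance to the boundary, they proved $u\asymp d^{\sigma/(1-\beta)}$ if $\sigma+\beta<1$ and $u\asymp d|\log d|^{1/(1-\beta)}$ if $\sigma+\beta=1$. By odd reflection, this gives interior singularities of the same size at isolated points of $\mathbb R$.

Related sharp estimates concern branching points for a pure power nonlinearity with $s$ close to $1$ [9], and right-hand sides independent of $u$ [12].

### New results

Put $\Delta_hu(x)=u(x+h)-u(x)$ and
$$
\Phi(r)=\begin{cases}r^{\sigma/(1-\beta)}&\text{if }\sigma+\beta<1,\\ r\,(\log\frac1r)^{1/\sigma}&\text{if }\sigma+\beta=1,\\ r^{\sigma+\beta}&\text{if }\sigma+\beta>1.\end{cases}
$$
For an open ball $B\Subset\Omega$, let
$$m_B(r)=\sup\{|\Delta_h^ku(x)|:\ |h|\le r,\ x\in B,\ x+kh\in B\},$$
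where $k=1$ if $\sigma+\beta\le1$ and $k=3$ otherwise. In the first case $m_B$ is the usual modulus of continuity. In the second, the bounds $m_B\le C\Phi$ characterize the local Hölder–Zygmund class of order $\sigma+\beta$ [11]. This class is contained in $C^1$, and it is $C^{\sigma+\beta}_{\rm loc}$ unless $\sigma+\beta=2$.

Call $f\in C^\beta(\mathbb R)$ **rough** if there is $\kappa>0$ such that
$$\operatorname{osc}_If\ge\kappa|I|^\beta\quad\text{for all intervals }I\text{ with }|I|\le1 .$$

**Theorem 1.** *Let $n\ge1$, $s,\beta\in(0,1)$ and $f\in C^\beta(\mathbb R)$. Let $u$ solve (1), and let $B\Subset\Omega$ be any ball.*

*(a) There is $C$ such that $m_B(r)\le C\Phi(r)$ for $0<r\le\frac12$.*

*Suppose in addition that $f$ is rough and that $u$ is not a.e. constant in $\mathbb R^n$. Then the following hold.*

*(b) $\liminf_{r\to0}m_B(r)/\Phi(r)>0$.*

*(c) If $\sigma+\beta\le1$, then $u\notin W^{1,1}(B)$, and $\nabla u=0$ at every point of $\Omega$ where $u$ is differentiable. If $\sigma+\beta=2$, then $u\notin C^{1,1}(B)$.*

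*(d) If $\sigma+\beta\le1$, then for all $x$ in a residual subset of $\Omega$,*
$$\limsup_{y\to x}\frac{|u(y)-u(x)|}{\Phi(|y-x|)}>0 .$$

**Proposition 2.** *The rough functions form an open dense subset of $C^\beta(\mathbb R)$. The Weierstrass function $W(t)=\sum_{j\ge0}2^{-j\beta}\sin(2^jt)$ is rough. For every $s\in(0,1)$ and every prescribed period, $Lu=W(u)$ has a nonconstant periodic solution on $\mathbb R$.*

Thus the question of [4] has a positive answer for $\sigma+\beta<1$ and a negative one for $\sigma+\beta=1$. The main theorem of [4] gives one equation with one solution that has isolated singularities. Theorem 1 applies to generic $f$, to all nonconstant solutions and to all balls, and its upper and lower bounds match.

The upper bounds come from a general estimate. A *modulus* is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. Set
$$J(\delta)=1+\int_{\min\{\delta,1\}}^1\omega(t)\,t^{\sigma-2}\,dt .$$

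**Theorem 3.** *Let $0<\sigma\le1$ and let $\omega$ be a modulus.*

*(a) Suppose $|f(a)-f(b)|\le\omega(|a-b|)$ for all $a,b$. Let $u$ solve (1), and let $E\subset\Omega$ be compact. Then for $x,y\in E$ with $u(x)\ne u(y)$,*
$$\left(\frac{|u(x)-u(y)|}{|x-y|}\right)^{\sigma}\le C\,J\big(|u(x)-u(y)|\big). \tag{2}$$
*Here $C$ depends only on $n,s,E,\Omega,\|u\|_\infty$ and $\|f(u)\|_\infty$.*

*(b) If $\Omega=\mathbb R^n$, then (2) holds on all of $\mathbb R^n$ with $L$ replaced by any operator*
$$L_K\varphi(x)=\tfrac12\int\big(2\varphi(x)-\varphi(x+z)-\varphi(x-z)\big)K(z)\,dz,$$
*where $K$ is even, $K\ge\lambda|z|^{-n-\sigma}$ with $\lambda>0$, and $\int\min\{1,|z|^2\}K<\infty$. The constant depends only on $n,s,\lambda,\|u\|_\infty$ and $\|f(u)\|_\infty$.*

*(c) Suppose that $\omega(t)/t\to\infty$ as $t\to0$ and $\omega(t)/t\to0$ as $t\to\infty$. Then $Lu=\operatorname{sign}(u)\,\omega(|u|)$ has an odd $2\pi$-periodic solution on $\mathbb R$, positive on $(0,\pi)$, such that*
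$$(u(x)/x)^\sigma\ge c\,J(u(x))\quad\text{for }0<x\le1$$
*with some $c>0$.*

*(d) All solutions of (1), for all $f$ as in (a), are locally Lipschitz if and only if $\int_0^1\omega(t)\,t^{\sigma-2}dt<\infty$.*

Part (b) gives the endpoint $C^{\sigma/(1-\beta)}$ for the whole class of periodic problems in [2]. For powers $\omega(t)=t^\beta$ with $\sigma+\beta\le1$, part (c) is the reflected form of the lower bounds in [1], and we claim no novelty for that case. As in [1], its proof uses a lower bound for the Green function.

## 2. Linear preliminaries

Let $G$ be the fundamental solution of $L$. It is a multiple of $|x|^{\sigma-n}$, or of $\log|x|$ if $n=\sigma=1$. We use the following standard facts (see [6]).

* $|D^kG(x)|\le C_k|x|^{\sigma-n-k}$ for $k\ge1$.
* If $\varphi\in C_c^\infty$, then $|D^kL\varphi(x)|\le C_{k,\varphi}(1+|x|)^{-n-\sigma-k}$.
* If $v\in L^1((1+|x|)^{-n-\sigma}dx)$ and $Lv=0$ in an open set, then $v$ is smooth there. Its derivatives are locally bounded in terms of this weighted norm.

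Let $u$ solve (1), put $g=f(u)$, and let $E\subset\Omega$ be compact. Choose $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ near $E$. Then $L(u-G*(\eta g))=0$ near $E$, and $G*\eta$ is smooth. Hence, for every constant $c$ with $|c|\le\|g\|_\infty$,
$$u=G*\big(\eta\,(g-c)\big)+H_c, \tag{3}$$
where $|D^kH_c|\le C_k(\|u\|_\infty+\|g\|_\infty)$ in a fixed neighbourhood of $E$. In particular $u$ is continuous in $\Omega$. We fix a representative that is continuous in $\Omega$ and everywhere bounded by $\|u\|_\infty$.

**Lemma 4.** *Let $k\ge1$ and $\mu_x(t)=\sup\{|g(z)-g(x)|:z\in\Omega,\ |z-x|\le t\}$. For $x\in E$ and $|h|\le r\le1$,*
$$|\Delta_h^ku(x)|\le Cr^k\Big(1+\int_r^1t^{\sigma-k-1}\mu_x(t)\,dt\Big).$$

*Proof.* Since $u$ is bounded, we may assume that $r$ is small. Use (3) with $c=g(x)$. The term $H_c$ contributes at most $Cr^k$.

For $|z|>2kr$ we have $|\Delta_h^kG(z)|\le Cr^k|z|^{\sigma-n-k}$. So this part of the convolution obeys the stated bound.

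By scaling, $\int_{|z|\le2kr}|\Delta_h^kG|\le Cr^\sigma$; in the logarithmic case the additive constant cancels. The remaining part is therefore at most
$$Cr^\sigma\mu_x(2kr)\le C'r^k\int_{2kr}^{4kr}t^{\sigma-k-1}\mu_x(t)\,dt.\qquad\square$$

The next lemma rests on the antilocality of $L$, which goes back to M. Riesz [10]. We include a proof for bounded functions.

**Lemma 5.** *A solution of (1) that is constant on a ball in $\Omega$ is a.e. constant in $\mathbb R^n$.*

*Proof.* For small $h$, the bounded function $v=\Delta_hu$ satisfies $v=Lv=0$ in a ball $U$. Thus $\int v(y)|x-y|^{-n-\sigma}dy=0$ for $x\in U$. Applying the Laplacian in $x$ repeatedly gives
$$\int v(y)|x-y|^{-n-\sigma-2j}dy=0\qquad(x\in U,\ j\ge0).$$
Fix $x\in U$. For $y\notin U$, the function $|x-y|^{n+\sigma}e^{-|x-y|^2}$ is a uniform limit of polynomials in $|x-y|^{-2}$, by the Weierstrass approximation theorem. So $v*e^{-|\cdot|^2}$ vanishes in $U$, and by analyticity it vanishes everywhere. Taking Fourier transforms gives $v=0$. This holds for all small $h$, so $u$ is a.e. constant. $\square$

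## 3. Upper bounds

We do not iterate over Hölder exponents. Instead we close the estimate in one step, using the largest slope above a given scale.

**Lemma 6.** *Let $0<\sigma\le1$ and $A\ge1$. Let $m,\mu:(0,1]\to[0,A]$ be nondecreasing, with $\mu\le\omega\circ m$ and*
$$m(r)\le Ar\Big(1+\int_r^1t^{\sigma-2}\mu(t)\,dt\Big)\qquad(0<r\le1). \tag{4}$$
*Then $(\delta/r)^\sigma\le C(A,\sigma)J(\delta)$ whenever $0<\delta\le m(r)$.*

*Proof.* Let $P=\sup_{r\le t\le1}m(t)/t$. Then $P$ is finite and $\delta\le Pr$. We may assume $P\ge1$. By (4),
$$P\le A+A\int_r^1t^{\sigma-2}\min\{A,\omega(Pt)\}\,dt
=A+AP^{1-\sigma}\int_{Pr}^P\tau^{\sigma-2}\min\{A,\omega(\tau)\}\,d\tau .$$
Multiply by $P^{\sigma-1}\le1$ and split the integral at $\tau=1$. This gives
$$P^\sigma\le AJ(\delta)+A^2\log P.$$
Since $A^2\log P\le\frac12P^\sigma+C(A,\sigma)$ and $J\ge1$, the lemma follows. $\square$

**Proof of Theorem 3(a).** Fix $x\in E$. Let $m(r)=\sup\{|u(z)-u(x)|:z\in\Omega,\ |z-x|\le r\}$ and $\mu=\mu_x$. Lemma 4 with $k=1$ gives (4). Apply Lemma 6 with $r=|x-y|$ and $\delta=|u(x)-u(y)|$. The case $|x-y|>1$ is trivial. $\square$

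**Proof of Theorem 3(b).** After multiplying the equation by a constant, we may assume that $K$ dominates the kernel of $L$. By the Lévy–Khintchine formula, $S_t=e^{-tL_K}$ is then convolution with $p_t*\nu_t$, where $p_t$ is the heat kernel of $L$ and $\nu_t$ is a probability measure.

Let $g=f(u)$, $m(r)=\sup_{|h|\le r}\|\Delta_hu\|_\infty$ and $\mu(r)=\sup_{|h|\le r}\|\Delta_hg\|_\infty$. Then $\mu\le\omega\circ m$, and $\mu(ar)\le(1+a)\mu(r)$ for $a>0$. Recall that $\int\nabla p_t=0$ and $\int(1+|z|)|\nabla p_1|<\infty$. With $\rho=t^{1/\sigma}$, scaling gives $\|\nabla p_t*g\|_\infty\le C\mu(\rho)/\rho$. Therefore, for $|h|\le r$,
$$\|\Delta_hS_tg\|_\infty\le\min\{\mu(r),\ Cr\mu(\rho)/\rho\}.$$
Duhamel's formula $u=S_1u+\int_0^1S_tg\,dt$ holds for mollifications of $u$ and $g$, and the last bound is uniform in the mollification. Hence
$$m(r)\le Cr\|u\|_\infty+r^\sigma\mu(r)+Cr\int_r^1\rho^{\sigma-2}\mu(\rho)\,d\rho .$$
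In particular $u$ has a uniformly continuous representative. For $r\le\frac12$, the middle term is bounded by a multiple of the last. So (4) holds, and Lemma 6 applies. $\square$

**Proof of Theorem 1(a).** Take $\omega(t)=[f]_\beta t^\beta$. For $x,y\in B$ write $r=|x-y|$ and $\delta=|u(x)-u(y)|$.

If $\sigma+\beta<1$, then $J(\delta)\le C\delta^{\sigma+\beta-1}$ for $\delta\le2\|u\|_\infty$. So (2) gives $\delta^{1-\beta}\le Cr^\sigma$.

If $\sigma+\beta=1$ and $r\le\frac12$, then either $\delta\le r$ or $J(\delta)\le J(r)\le C\log\frac1r$. So (2) gives $\delta\le C\Phi(r)$.

If $\sigma+\beta>1$, then $u$ is locally Lipschitz. For $\sigma\le1$ this follows from (2), since $J$ is bounded. For $\sigma>1$ it follows from Lemma 4 with $k=1$. Thus $\mu_x(t)\le Ct^\beta$ for $x\in\overline B$. Lemma 4 with $k=3$ gives the result, because $\sigma+\beta<3$. $\square$

## 4. Periodic solutions and rough functions

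For $0<\sigma<2$, let $T$ be the inverse of $L$ on odd $2\pi$-periodic functions. It multiplies the $j$-th sine coefficient by $j^{-\sigma}=\Gamma(\sigma)^{-1}\int_0^\infty t^{\sigma-1}e^{-jt}dt$. Summing the Poisson kernel gives $Tg(x)=\int_0^\pi\mathcal G(x,y)g(y)\,dy$, where
$$\mathcal G(x,y)=\frac1{\pi\Gamma(\sigma)}\int_0^\infty t^{\sigma-1}\,\frac{\sinh t\,\sin x\,\sin y}{(\cosh t-\cos(x-y))(\cosh t-\cos(x+y))}\,dt .$$
This kernel is positive on $(0,\pi)^2$. The fraction in the integrand has $y$-integral at most $Ce^{-t}$, so $T$ is bounded on $L^\infty$. Restricting to $y\le t\le2y$ gives
$$\mathcal G(x,y)\ge c\,x\,y^{\sigma-2}\qquad(0<x\le y\le1). \tag{5}$$

**Proof of Theorem 3(c).** Choose $\varepsilon>0$ with $\omega(t)\ge t$ on $[0,\varepsilon]$, and $M\ge\varepsilon$ with $\|T\|\,\omega(M)\le M$. On $(0,\pi)$ define $u_0=\varepsilon\sin x$ and $u_{j+1}=T\omega(u_j)$.

Since $Tu_0=u_0$, this sequence is nondecreasing, and it is bounded by $M$. Its limit satisfies $u=T\omega(u)$ and $u\ge\varepsilon\sin x$. The odd periodic extension of $u$ solves the equation, and is therefore continuous.

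By (5), there is $c_0\in(0,1)$ such that for $0<x\le1$,
$$u(x)\ge q(x):=x\,p(x),\qquad p(x):=c_0\Big(1+\int_x^1y^{\sigma-2}\omega(u(y))\,dy\Big).$$
Since $q'\le p$,
$$-(p^\sigma)'=\sigma c_0\,q^{\sigma-2}\omega(u)\,p\ \ge\ \sigma c_0\,q^{\sigma-2}\omega(q)\,q' .$$
Integrating over $[x,1]$ and using $q(1)=c_0$, we obtain
$$p(x)^\sigma\ge c_0^\sigma+\sigma c_0\int_{q(x)}^{c_0}t^{\sigma-2}\omega(t)\,dt.$$
As $q\le u$ and $p\ge c_0$, this gives $(u(x)/x)^\sigma\ge p(x)^\sigma\ge cJ(u(x))$. $\square$

**Proof of Theorem 3(d).** If the integral converges, then $J$ is bounded and (a) applies.

If it diverges, then $\omega(t)/t\to\infty$ as $t\to0$, by concavity. Apply (c) to $\tilde\omega=\frac12\min\{\omega,\omega(1)\}$. The function $\operatorname{sign}(t)\tilde\omega(|t|)$ has modulus $\omega$, and the solution satisfies $u(x)/x\to\infty$ as $x\downarrow0$. As a function of $x_1$, it is also a solution in $\mathbb R^n$. $\square$

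**Proof of Proposition 2.** *Openness.* This follows from $\operatorname{osc}_I(f+\psi)\ge(\kappa-[\psi]_\beta)|I|^\beta$.

*Density.* We use the Faber–Schauder system, as in [3]. For a dyadic interval $I=[a,b]$ with $|I|\le1$, let $\Lambda_I$ be the tent function of height $1$ on $I$, and let
$$d_I(f)=f(\tfrac{a+b}2)-\tfrac12\big(f(a)+f(b)\big).$$
Then $d_I(\Lambda_{I'})$ equals $1$ if $I=I'$ and $0$ otherwise.

Given $f$, choose signs $e_I=\pm1$ with $e_Id_I(f)\ge0$, and set $\psi=\sum_Ie_I|I|^\beta\Lambda_I$. The terms with $|I|=2^{-j}$ add up to a function bounded by $2^{-j\beta}$, with Lipschitz constant $2^{1+j(1-\beta)}$. Hence $\psi\in C^\beta(\mathbb R)$. For $\varepsilon>0$ and dyadic $I$,
$$\operatorname{osc}_I(f+\varepsilon\psi)\ge|d_I(f+\varepsilon\psi)|\ge\varepsilon|I|^\beta.$$
Every interval of length $\ell\le1$ contains a dyadic interval of length at least $\ell/4$. So $f+\varepsilon\psi$ is rough.

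*The function $W$.* Its regularity is classical [7]. It belongs to $C^\beta$ by the same summation as $\psi$. Take a Schwartz function $\theta$ such that $\int e^{i\xi y}\theta(y)dy$ equals $1$ at $\xi=1$ and vanishes outside $(\frac12,2)$. For $j\ge0$ and $N\ge1$,
$$\tfrac122^{-j\beta}=\Big|\int\big(W(t+2^{-j}y)-W(t)\big)\theta(y)\,dy\Big|\le C\operatorname*{osc}_{[t-N2^{-j},\,t+N2^{-j}]}W+\frac CN2^{-j\beta}.$$
Fixing $N$ large shows that $W$ is rough.

*Periodic solutions.* By scaling, it suffices to solve $Lv=\lambda W(v)$ with period $2\pi$, for each $\lambda>0$. The primitive $V(t)=\sum_j2^{-j(1+\beta)}(1-\cos2^jt)$ of $W$ is bounded, and $V(t)\ge c|t|^{1+\beta}$ for $|t|\le1$. By the direct method,
$$\int_{-\pi}^\pi\Big(\tfrac12|L^{1/2}v|^2-\lambda V(v)\Big)$$
has a minimizer $v$ among odd periodic $H^s$ functions. The energy of $\varepsilon\sin x$ is negative for small $\varepsilon$, so $v\ne0$. Since $W$ is odd, the Euler–Lagrange equation reads $v=\lambda TW(v)$. Thus $v$ is a bounded nonconstant solution. $\square$

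## 5. Lower bounds for every solution

In this section $f$ is rough and $u$ is a solution that is not a.e. constant. By Lemma 5, $u$ is nonconstant on every ball in $\Omega$.

Define
$$f_{a,\delta}(t)=\delta^{-\beta}\big(f(a+\delta t)-f(a)\big).$$
These functions vanish at $0$ and have Hölder seminorm $[f]_\beta$. If $\delta_j\to0$ and the $a_j$ are arbitrary, a subsequence of $f_{a_j,\delta_j}$ converges locally uniformly. We call such a limit $F$ a *blow-up* of $f$. It satisfies $|F(t)|\le[f]_\beta|t|^\beta$, and $\operatorname{osc}_IF\ge\kappa|I|^\beta$ on every bounded interval. In particular,
$$\text{no blow-up of }f\text{ is smooth on any interval.} \tag{6}$$

### 5.1. Part (c), and part (b) for $\sigma+\beta>1$

Let $x_0\in\Omega$, $a=u(x_0)$ and $w_r(x)=(u(x_0+rx)-a)/r$. Suppose that
$$w_r\to\xi\cdot x\quad\text{in }L^1_{\rm loc}\text{ as }r\to0,\qquad\xi\ne0. \tag{7}$$
For $\varphi\in C_c^\infty(\mathbb R^n)$ and $|h|\le1$, put $\Psi=\Delta_{-h}^3L\varphi$. Then $|\Psi|\le C(1+|x|)^{-n-\sigma-3}$. Also $\hat\Psi(\zeta)=O(|\zeta|^3)$ at the origin, so $\Psi$ is orthogonal to polynomials of degree at most $2$.

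Testing the rescaled equation with $\Delta^3_{-h}\varphi$ gives, for small $r$,
$$I_r:=\int f_{a,r}(w_r)\,\Delta_{-h}^3\varphi=r^{1-\sigma-\beta}\int w_r\Psi .$$
We claim that
$$\text{there is no sequence }r_j\to0\text{ along which }I_{r_j}\to0\text{ for all }\varphi,h. \tag{8}$$
Indeed, along a subsequence $f_{a,r_j}(w_{r_j})\to F(\xi\cdot x)$ in $L^1_{\rm loc}$, for some blow-up $F$. We would get $\Delta_h^3[F(\xi\cdot x)]=0$ for all $|h|\le1$. Then $F$ would be a polynomial, contradicting (6).

*The case $\sigma+\beta\le1$.* By (7) and the boundedness of $u$,
$$\sup_{\rho>0}\rho^{-n-1}\int_{B_\rho(x_0)}|u-a|<\infty.$$
Equivalently, $\int_{B_R}|w_r|\le CR^{n+1}$ for all $R$ and $r$. The tails of $\int w_r\Psi$ are therefore uniformly small, and $\int w_r\Psi\to\int(\xi\cdot x)\Psi=0$. This contradicts (8), so (7) holds at no point of $\Omega$.

In particular $\nabla u=0$ wherever $u$ is differentiable. If $u\in W^{1,1}(B)$, then $w_r\to\nabla u(x_0)\cdot x$ in $L^1_{\rm loc}$ for a.e. $x_0\in B$ [5, §6.1]. So $\nabla u=0$ a.e. in $B$, and $u$ is constant there, a contradiction.

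*The case $\sigma+\beta>1$.* Now $u\in C^1(\Omega)$, so (7) holds on a nonempty open subset of $B$. Fix $x_0$ in that subset. Take $\chi\in C_c^\infty(B-x_0)$ equal to $1$ near $0$, and let $\chi_r(x)=\chi(rx)$. Then
$$\int w_r\Psi=\int(\Delta_h^3w_r)\,\chi_rL\varphi+\int w_r\,\Delta_{-h}^3\big[(1-\chi_r)L\varphi\big].$$
For small $r$, the first integral is at most $Cm_B(r)/r$ in absolute value. In the second, $|w_r|\le C/r$ and $\|D^3[(1-\chi_r)L\varphi]\|_{L^1}\le Cr^{\sigma+3}$. Thus
$$|I_r|\le Cr^{-\sigma-\beta}m_B(r)+Cr^{3-\beta},$$
and (b) follows from (8).

Finally, suppose that $\sigma+\beta=2$ and $u\in C^{1,1}(B)$. By Rademacher's theorem we can choose $x_0$ so that $u$ is also twice differentiable there. Then $(w_r-\xi\cdot x)/r$ is bounded by $C|x|^2$ and converges pointwise to a quadratic polynomial. So $I_r\to0$, contradicting (8). This completes the proof of (c).

In §§5.2–5.3 we fix an open set $\Omega'\Subset\Omega$ and prove the following uniform form of (b) for $\sigma+\beta\le1$:
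$$\liminf_{r\to0}m_B(r)/\Phi(r)\ge c_*>0\quad\text{for all balls }B\subset\Omega', \tag{9}$$
with $c_*$ independent of $B$.

### 5.2. The case $\sigma+\beta<1$

Let $\alpha=\sigma/(1-\beta)$, so that $\sigma<\alpha<1$ and $1-\sigma/\alpha=\beta$. By Theorem 1(a) and boundedness, there is $A$ such that
$$|u(x+z)-u(x)|\le A|z|^\alpha\qquad(x\in\overline{\Omega'},\ z\in\mathbb R^n).$$
In particular, the equation holds pointwise in $\Omega'$, with an absolutely convergent integral. Below, $C$ is independent of $B$, while $c_B$ and $C_B$ may depend on it.

**Choice of points.** We use a weighted selection in the spirit of the doubling lemma of [8]. Let $\delta>0$ be small and $d(x)=\operatorname{dist}(x,\mathbb R^n\setminus B)$. Maximize
$$\frac{\min\{d(x),d(y)\}}{|x-y|}$$
over the compact set of pairs $x,y\in\overline B$ with $|u(x)-u(y)|\ge\delta$.

The maximum is at least $c_B/\delta$. To see this, fix a segment in $B$ whose endpoint values differ by $D>0$, and cut it into $\lfloor D/\delta\rfloor$ equal pieces. The endpoints of one piece form an admissible pair.

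Let $(x_0,y_0)$ be a maximizer, $r=|x_0-y_0|$ and $d=\min\{d(x_0),d(y_0)\}$. Then
$$r\le C_B\,\delta\,d,\qquad\delta\le Ar^\alpha. \tag{10}$$
By maximality, $|u(x)-u(y)|<\delta$ whenever $x,y\in B_{d/2}(x_0)$ and $|x-y|\le r/2$. Hence
$$|u(x)-u(y)|\le2\delta\quad\text{if }x,y\in B_{d/2}(x_0),\ |x-y|\le r. \tag{11}$$

On the segment $[x_0,y_0]$, the values of $u$ cover an interval of length $\delta$. By roughness, there are $x_1,y_1$ on this segment with $|f(u(x_1))-f(u(y_1))|\ge\kappa\delta^\beta$. The equation gives
$$\kappa\delta^\beta\le C\left|\int\frac{[u(x_1)-u(x_1+z)]-[u(y_1)-u(y_1+z)]}{|z|^{n+\sigma}}\,dz\right|. \tag{12}$$

**Estimate of the integral.** Let $\rho=N\delta^{1/\alpha}$, with $N$ to be chosen. By (10), both $r$ and $\rho$ are at most $d/8$ once $\delta$ is small in terms of $N$ and $B$. We split (12) into three regions.

The region $|z|\le\rho$ contributes at most
$$C\int_0^\infty\min\{m_B(\rho),At^\alpha\}\,t^{-1-\sigma}dt\le Cm_B(\rho)^\beta .$$

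By (11), the region $\rho<|z|\le d/4$ contributes at most $C\delta\rho^{-\sigma}=CN^{-\sigma}\delta^\beta$.

For the last region, put $k(z)=|z|^{-n-\sigma}\mathbf 1_{|z|>d/4}$ and $h=y_1-x_1$. After a change of variables, its contribution is
$$\big(u(x_1)-u(y_1)\big)\int k+\int\big(u(x_1+z)-u(x_1)\big)\big(k(z-h)-k(z)\big)\,dz .$$
The first term is bounded by $C\delta d^{-\sigma}\le CN^{-\sigma}\delta^\beta$. The second is bounded by
$$A\int|z|^\alpha|k(z-h)-k(z)|\,dz\le Crd^{\alpha-\sigma-1}\le C_B\delta.$$
Here we estimated the shell $||z|-d/4|\le r$ using its volume, used the mean value theorem outside it, and then applied (10) and $\alpha>\sigma$.

Altogether,
$$\kappa\delta^\beta\le Cm_B(N\delta^{1/\alpha})^\beta+CN^{-\sigma}\delta^\beta+C_B\delta .$$
Fix $N$ with $CN^{-\sigma}\le\kappa/3$. Since $\beta<1$, we get $m_B(N\delta^{1/\alpha})\ge c\,\delta$ for all sufficiently small $\delta$. Both $c$ and $N$ are independent of $B$, which proves (9).

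### 5.3. The case $\sigma+\beta=1$

For a closed ball $D\subset\Omega$ and $0<r\le\operatorname{diam}D$, set
$$P(D,r)=\max\Big\{\frac{|u(x)-u(y)|}{|x-y|}:\ x,y\in D,\ |x-y|\ge r\Big\}.$$
By (c), $u$ is not Lipschitz on $D$. So $P(D,r)\to\infty$ as $r\to0$. Let $D^a$ be the concentric closed ball whose radius is larger by $a$.

The main step is to show that a large slope increases by a definite amount at a smaller scale.

**Lemma 7.** *There is an integer $N\ge2$ with the following property. If $D\subset\Omega'$ is a closed ball, $r\le\min\{1/N,\operatorname{diam}D\}$ and $P:=P(D,r)\ge N$, then $D^{\sqrt r}\subset\Omega$ and*
$$P\big(D^{\sqrt r},r/N\big)\ge P+P^\beta/N .$$

*Proof.* Fix a compact neighbourhood $E\subset\Omega$ of $\overline{\Omega'}$, and take $\eta$ as in (3). For large $N$ we have $D^{\sqrt r}\subset E$. Suppose that for every large $N$ the inequality fails for some $D=D_N$ and $r=r_N$, with $P=P_N\ge N$.

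*Step 1: rescaling.* By repeated bisection, $P(D,r)$ is attained at points $x_N,y_N$ with $\ell:=|x_N-y_N|\in[r,2r]$. Order them so that $\delta:=u(y_N)-u(x_N)=P\ell$. By uniform continuity, $\delta\to0$ as $N\to\infty$.

Choose an orthogonal matrix $O_N$ with $y_N=x_N+\ell O_Ne_1$, and set
$$w_N(x)=\frac{u(x_N+\ell O_Nx)-u(x_N)}{\delta},\qquad R_N=\frac{\sqrt r}\ell,\qquad\varepsilon_N=\frac{P^{-\sigma}}N .$$
Then $w_N(0)=0$, $w_N(e_1)=1$ and $R_N\ge1/(2\sqrt r)\to\infty$. Since $\beta-1=-\sigma$, the failure of the inequality gives
$$|w_N(x)-w_N(y)|\le(1+\varepsilon_N)|x-y|\quad\text{for }x,y\in B_{R_N},\ |x-y|\ge1/N. \tag{13}$$

Passing through a third point, we get $|w_N(x)-w_N(y)|\le(1+\varepsilon_N)(|x-y|+2/N)$ for all $x,y\in B_{R_N-1}$. So, along a subsequence, $w_N$ converges locally uniformly to a $1$-Lipschitz function $w$ with $w(0)=0$ and $w(e_1)=1$. Moreover $|w_N(z)|\le C(1+|z|)$ on $B_{R_N}$. We may also assume that $f_N:=f_{u(x_N),\delta}$ converges to a blow-up $F$.

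Applying (13) to the pairs $(0,te_1)$ and $(te_1,e_1)$ gives
$$P^\sigma|w_N(te_1)-t|\le1/N\qquad(1/N\le t\le1-1/N). \tag{14}$$

*Step 2: the limit equation.* Use (3) with $c=f(u(x_N))$, and note that $\ell^\sigma\delta^\beta=\ell P^\beta=\delta P^{-\sigma}$. For fixed $x,h\in\mathbb R^n$, we obtain
$$P^\sigma\Delta_h^2w_N(x)=\int\Delta_h^2G(x-z)\,\eta(x_N+\ell O_Nz)\,f_N(w_N(z))\,dz+O(\ell).$$
The kernel is locally integrable and is $O(|z|^{\sigma-n-2})$ at infinity. On $B_{R_N}$ the cutoff equals $1$ and $|f_N(w_N(z))|\le C(1+|z|)^\beta$. Dominated convergence therefore applies to this part of the integral.

For $|z|\ge R_N$, Theorem 1(a) and the boundedness of $u$ give $|w_N(z)|\le C|z|(\log\frac1r)^{1/\sigma}$. This region contributes at most $C(\log\frac1r)^{\beta/\sigma}R_N^{-1}$, which tends to $0$. Hence
$$P^\sigma\Delta_h^2w_N(x)\longrightarrow\int\Delta_h^2G(x-z)\,F(w(z))\,dz. \tag{15}$$
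The limit is finite and $P\to\infty$. Thus $\Delta^2_hw=0$ for all $h$, and $w$ is affine. Since $w$ is $1$-Lipschitz with $w(0)=0$ and $w(e_1)=1$, we have $w(x)=x_1$.

*Step 3: contradiction.* In (15) take $x=te_1$ and $h=\tau e_1$, with $t,t+2\tau\in(0,1)$. By (14), the left side tends to $0$.

Since $\sigma<1$, integrating $G$ over the last $n-1$ variables gives the one-dimensional fundamental solution $G_1(t)=c|t|^{\sigma-1}$. By Fubini's theorem,
$$\int_{\mathbb R}\Delta_\tau^2G_1(t-z)\,F(z)\,dz=0\qquad\text{whenever }t,t+2\tau\in(0,1).$$
Define
$$Z=G_1*(F\mathbf 1_{[-2,2]}),\qquad Y(t)=\int_{|z|>2}\big(G_1(t-z)-G_1(-z)-tG_1'(-z)\big)F(z)\,dz .$$
The function $Z$ is bounded and continuous on $\mathbb R$, and $Y$ is smooth in $(-2,2)$. The second differences of $Z+Y$ vanish in $(0,1)$, so $Z+Y$ is affine there. Thus $Z$ is smooth in $(0,1)$, and hence so is $LZ$. But $LZ=F$ in $(0,1)$, which contradicts (6). $\square$

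We now prove (9). Take $N$ from Lemma 7 and put $r_j=N^{-j}$. Let $B\subset\Omega'$ have radius $3R$, and let $D$ be the concentric closed ball of radius $R$. Choose $j_0\ge1$ such that
$$\sum_{j\ge j_0}\sqrt{r_j}\le R\qquad\text{and}\qquad P(D,r_{j_0})\ge N.$$
Set $D_{j_0}=D$, $D_{j+1}=D_j^{\sqrt{r_j}}$ and $P_j=P(D_j,r_j)$. All the balls $D_j$ lie in $B$. Lemma 7 gives $P_{j+1}\ge P_j(1+P_j^{-\sigma}/N)$. Since $(1+t)^\sigma\ge1+\sigma t/2$ on $[0,1]$,
$$P_{j+1}^\sigma\ge P_j^\sigma+\frac{\sigma}{2N}.$$

A segment of length at least $r_j$ can be cut into equal pieces with length in $[r_j/2,r_j]$. So $m_B(r_j)\ge r_jP_j/2$. For $j>j_0$ and $r_j\le r<r_{j-1}$, it follows that
$$m_B(r)\ge\frac r{2N}\Big(\frac{\sigma(j-j_0)}{2N}\Big)^{1/\sigma},\qquad j\ge\frac{\log(1/r)}{\log N}.$$
This proves (9) with $c_*=(2N)^{-1}\big(\sigma/(2N\log N)\big)^{1/\sigma}$, and completes the proof of (b).

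### 5.4. Part (d)

For $j\ge2$, let $U_j$ be the set of $x\in\Omega'$ for which some $y\in\Omega'$ satisfies
$$0<|y-x|<1/j\qquad\text{and}\qquad|u(y)-u(x)|>\tfrac12c_*\Phi(|y-x|).$$
Each $U_j$ is open. It is dense in $\Omega'$ by (9), since $\Phi$ is increasing near $0$. On the residual set $\bigcap_jU_j$, the upper limit in (d) is at least $c_*/2$. Exhausting $\Omega$ by countably many sets $\Omega'$ completes the proof of Theorem 1. $\square$

## References

1. M. Bonforte, A. Figalli, J. L. Vázquez, *Sharp boundary behaviour of solutions to semilinear nonlocal elliptic equations*, Calc. Var. Partial Differential Equations 57 (2018); arXiv:1710.02731.
2. X. Cabré, G. Csató, A. Mas, *Periodic solutions to integro-differential equations: variational formulation, symmetry, and regularity*, arXiv:2404.06462.
3. Z. Ciesielski, *On the isomorphisms of the spaces $H_\alpha$ and $m$*, Bull. Acad. Polon. Sci. 8 (1960).
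4. G. Csató, A. Mas, *Examples of optimal Hölder regularity in semilinear equations involving the fractional Laplacian*, arXiv:2412.02762.
5. L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.
6. X. Fernández-Real, X. Ros-Oton, *Integro-Differential Elliptic Equations*, Birkhäuser, 2024.
7. G. H. Hardy, *Weierstrass's non-differentiable function*, Trans. Amer. Math. Soc. 17 (1916).
8. P. Poláčik, P. Quittner, P. Souplet, *Singularity and decay estimates in superlinear problems via Liouville-type theorems, I*, Duke Math. J. 139 (2007).
9. D. dos Prazeres, R. Teymurazyan, J. M. Urbano, *Improved regularity for a nonlocal dead-core problem*, arXiv:2504.09557.
10. M. Riesz, *Intégrales de Riemann–Liouville et potentiels*, Acta Sci. Math. (Szeged) 9 (1938).
11. H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983.
12. Y. Xiao, *Sharp moduli of continuity for the fractional $p$-Laplacian at the critical order*, arXiv:2611.41398.
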